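\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gain}{\operatorname{gain}}

\title{Depth-Free Bounds for Optimal Correlated Equilibria in Extensive-Form Games: Approximation Schemes, Hardness, and a Separation of EFCE from EFCCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the parameterized complexity of optimal correlated equilibria in timeable extensive-form games with $n$ players, branching factor $b$, depth $d$, and information complexity $k$. Zhang, Farina, Celli, and Sandholm obtained the bound $O^*((b+1)^k)$ for \emph{normal-form coarse correlated equilibrium} (NFCCE), $O^*((b+d-1)^k)$ for \emph{extensive-form coarse correlated equilibrium} (EFCCE), and $O^*((bd)^k)$ for \emph{extensive-form correlated equilibrium} (EFCE). We have three main results. First, a slack of $\eps$ in the incentive constraints eliminates the depth. An $\eps$-EFCE or $\eps$-EFCCE whose value is at least that of the best exact equilibrium can be found in time $O^*((b+1+2\min\{n,k\}/(k\eps))^k)$. For fixed $n$ and $\eps$, this is the NFCCE bound. Second, the slack is necessary: computing an exactly optimal EFCE or EFCCE is W[1]-hard in $k$, even when $n=b=2$. Such hardness was previously known only for linear optimization over correlation plans. Third, the two extensive-form notions separate when a player's gains are summed over triggers. EFCCE still has an approximation scheme with running time $O^*((bk/\eps)^{O(k)})$. For EFCE, no tower of exponentials of fixed height in $k/\eps$ suffices unless FPT $=$ W[1].
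\end{abstract}

\section{Introduction}

In a correlated equilibrium, a mediator samples a strategy profile and advises the players, who find it in their interest to obey. Extensive-form games admit several versions of this idea, depending on when a player may walk away. In an NFCCE~\cite{MV78}, she must do so before play starts. In an EFCCE~\cite{FBS20}, she may do so at any decision point, before hearing the advice for it. In an EFCE~\cite{vSF08}, she may do so after hearing it.

Some equilibrium of each kind can be found in polynomial time~\cite{HvS08}, and approximate ones arise from no-regret dynamics~\cite{FCMG22,AFKCS22}. We are concerned with equilibria that maximize a given objective. Von Stengel and Forges~\cite{vSF08} showed that this problem is NP-hard, and Cheval et al.~\cite{CHPS25} placed its decision version in NP. It is polynomial for two players without chance~\cite{vSF08} and, more generally, in triangle-free games~\cite{FS20}.

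For general timeable games, Zhang et al.~\cite{ZFCS22} introduced the \emph{correlation DAG}, building on the team belief DAG~\cite{ZFS23,C26}. It yields linear programs of size $O^*((b+1)^k)$ for NFCCE, $O^*((b+d-1)^k)$ for EFCCE, and $O^*((bd)^k)$ for EFCE. Here the information complexity $k$ measures how much private information the players hold at one time. To our knowledge these bounds have not been improved, even for approximate equilibria. In particular, the learning algorithms of~\cite{Z23} inherit them.

Only the first bound is fixed-parameter tractable in $b$ and $k$. Zhang et al.~\cite{ZFCS22} explain this by proving that linear optimization over the correlation plans of EFCCE and EFCE is W[1]-hard. They point out that this is a barrier for the known methods, and that it leaves the complexity of the equilibrium problem itself undetermined. We show that the barrier can be bypassed at every fixed accuracy, and that it cannot be bypassed exactly.

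\paragraph{Contributions and paper structure}
In an \emph{$\eps$-equilibrium}, no deviation with a single trigger gains more than $\eps$. This is the usual notion~\cite{FCMG22,AFKCS22}. In a \emph{strong} $\eps$-equilibrium, the same holds when a player combines any number of mutually exclusive triggers~\cite{SMB22}. Table~\ref{tab:summary} compares our results with the earlier bounds.
\begin{itemize}
\item[-] \emph{Conceptual contribution.} The depth enters the correlation DAG because the mediator remembers every point at which a player could have deviated. We show that a few \emph{anchors} suffice. The right anchors depend on the outcome of the unknown optimal equilibrium, and we find them while optimizing (Section~\ref{se:anchors}).
\item[-] \emph{Algorithmic contributions} (Section~\ref{se:bounds}). Neither algorithm loses anything in the objective.
\begin{itemize}
\item[i.] For $\eps$-EFCE and $\eps$-EFCCE, we obtain a running time that is at most $O^*((b+1+2/\eps)^k)$ and at most $O^*((b+1)^ke^{n/\eps})$ (Theorem~\ref{th:main}).
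\item[ii.] For strong $\eps$-EFCCE, we obtain $O^*((4bk/\eps)^{k+1})$ (Theorem~\ref{th:strong}).
\end{itemize}
\item[-] \emph{Complexity-theoretic contributions} (Section~\ref{se:hard}). These hold for two players with binary decisions.
\begin{itemize}
\item[i.] Optimal EFCE and optimal EFCCE are W[1]-hard in $k$. The exponent of $1/\eps$ in our first algorithm cannot be made $o(k)$ without a corresponding speedup for \textsc{Clique} (Theorem~\ref{th:exact}).
\item[ii.] Unconditionally, linear programs describing the equilibrium outcomes need size $d^{\Omega(k)}$ (Theorem~\ref{th:xc}).
\item[iii.] Unless FPT $=$ W[1], strong $\eps$-EFCE has no fixed-parameter approximation scheme with elementary dependence on $1/\eps$ (Theorem~\ref{th:tower}). This separates EFCE from EFCCE.
\end{itemize}
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
& NFCCE & EFCCE & EFCE\\
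\midrule
Exact, LP size~\cite{ZFCS22} & $(b+1)^k$ & $(b+d-1)^k$ & $(bd)^k$\\
Exact, $n=b=2$ [this paper] & & W[1]-hard & W[1]-hard\\
$\eps$-equilibrium [this paper] & & $(b+1+2/\eps)^k$ & $(b+1+2/\eps)^k$\\
\quad with $n$ and $\eps$ fixed & & $(b+1)^k$ & $(b+1)^k$\\
Strong $\eps$-equilibrium [this paper] & & $(4bk/\eps)^{k+1}$ & no elementary bound\\
\bottomrule
\end{tabular}
\caption{Bounds for optimal equilibria, up to polynomial factors. The last entry assumes FPT $\ne$ W[1].}
\label{tab:summary}
\end{table}

\section{Preliminaries}

We use the model and the parameters of~\cite{ZFCS22}.

\subsection{Extensive-Form Games}

A game has $n$ players and a tree of depth $d$ with leaf set $\mc Z$. Each information set (\emph{infoset}) $I$ has an action set $A_I$ of size at most $b$, where $b\ge2$. Chance nodes may have any number of children, and $p(z)$ is the product of the chance probabilities on the path to $z$. The utilities $u_i(z)$ and the objective $g(z)$ lie in $[0,1]$. All numbers are rational, and $N$ is the encoding length of the input. The notation $O^*$ hides a polynomial in $N$ whose degree is an absolute constant. Players have perfect recall, and the game is \emph{timeable}: every infoset lies within one layer of the tree.

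The \emph{points} of player $i$ are her empty sequence $\varnothing_i$, her infosets $I$, and her sequences $Ia$. They form a tree $\mc V_i$ rooted at $\varnothing_i$. The parent of $Ia$ is $I$, and the parent of $I$ is the sequence leading to it. We write $\preceq$ for the ancestor order, and $v\preceq z$ if the play ending at $z$ passes through $v$. By perfect recall, no play passes through two incomparable points of one player. We set $\bar v=I$ if $v=Ia$, and $\bar v=v$ otherwise.

For a pure profile $x$ and $v\in\mc V_i$, let $x[v]\in\{0,1\}$ indicate that player $i$ selects all of her actions on the path to $v$. Let $x_i[z]$ indicate that she selects all of her actions on the path to $z$, and put $x_{-i}[z]=\prod_{j\ne i}x_j[z]$.

\begin{definition}[\cite{ZFCS22}]
Join two nodes in the same layer if some infoset contains a descendant of each, where a node counts as its own descendant. The connected components are the \emph{public states}. A player's \emph{last infoset} at a node $h$ is her latest infoset on the path to $h$, including $h$, if there is one. Let $\mc L(P)$ be the set of last infosets of all players at all nodes of a public state $P$. The \emph{information complexity} is $k=\max_P|\mc L(P)|$.
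\end{definition}

The parents of joined nodes are equal or joined, so the public states form a tree. Each infoset lies in one public state, and each leaf is a public state by itself. We assume $k\ge1$.

\subsection{Exact and Approximate Equilibria}

A \emph{correlated profile} $\mu$ is a distribution over pure profiles. Its \emph{plan} $\xi$ has coordinates
\[
\xi[z]=\E_{x\sim\mu}\prod_i x_i[z],\qquad
\xi[v,z]=\E_{x\sim\mu}\,x[v]\,x_{-i}[z]\quad(v\in\mc V_i,\ \bar v\preceq z).
\]
The set $\Xi$ of plans is a $0/1$ polytope of dimension polynomial in $N$. The \emph{outcome} of $\xi$ is the distribution $\rho_\xi(z)=p(z)\xi[z]$, and its \emph{value} is $\sum_z\rho_\xi(z)g(z)$. The \emph{mass} of a point is $\rho_\xi(v)=\sum_{z\succeq v}\rho_\xi(z)$.

The \emph{triggers} are the empty sequences for NFCCE, the infosets for EFCCE, and the sequences $Ia$ for EFCE. A deviation of player $i$ consists of a trigger $\tau\in\mc V_i$ and a \emph{continuation} $y$, which is a pure strategy from $\bar\tau$ onward. She switches to $y$ at $\bar\tau$ if $x[\tau]=1$, and obeys otherwise. Let $y[z]$ indicate that $y$ selects all of her actions from $\bar\tau$ to $z$. For $v\preceq\tau$, define
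\[
D_\xi(v,\tau,y)=\sum_{z\succeq\bar\tau}p(z)u_i(z)\,y[z]\,\xi[v,z]-\sum_{z\succeq\tau}p(z)u_i(z)\,\xi[z].
\]
The deviation changes her expected utility by $D_\xi(\tau,\tau,y)$. We put $\gain(\tau)=\max_yD_\xi(\tau,\tau,y)$.

\begin{definition}
Fix a solution concept. A correlated profile is an \emph{$\eps$-equilibrium} if $\gain(\tau)\le\eps$ for every trigger $\tau$. It is a \emph{strong $\eps$-equilibrium} if $\sum_{\tau\in S}\gain(\tau)\le\eps$ for every set $S$ of pairwise incomparable triggers of one player. At $\eps=0$ both give the exact equilibria, whose maximum value we denote by $\OPT$.
\end{definition}

Exact equilibria exist, since Nash equilibria qualify. For EFCE, the strong notion corresponds to the $1$-EFCE gap of Song et al.~\cite{SMB22}. Since $D_\xi(I,I,y)=\sum_aD_\xi(Ia,Ia,y)$, every $\eps$-EFCE is a $b\eps$-EFCCE.

\subsection{Optimization and Separation}

\begin{theorem}[{\cite[Lemma 6.2.4, Theorems 6.4.9 and 6.5.11]{GLS}}]\label{th:gls}
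For a rational polytope, the encoding length needed for each vertex and that needed for each defining inequality are polynomial in one another and in the dimension. Given a bound on either, exact linear optimization (including detection of emptiness) and exact separation reduce to each other in oracle-polynomial time. With either oracle, a rational point of the polytope can be written as a convex combination of vertices in oracle-polynomial time.
\end{theorem}

\section{Relaxing the Incentive Constraints via Anchors}\label{se:anchors}

We show how an ancestor can stand in for a trigger, what it costs to remember a set of such ancestors, and how to choose the set.

\subsection{Replacing a Trigger by an Ancestor}

\begin{lemma}\label{le:ancestor}
For every $\xi\in\Xi$, every deviation $(\tau,y)$, and every $v\preceq\tau$,
\[
D_\xi(\tau,\tau,y)\le\rho_\xi(\tau)
\qquad\text{and}\qquad
0\le D_\xi(v,\tau,y)-D_\xi(\tau,\tau,y)\le\rho_\xi(v)-\rho_\xi(\tau).
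\]
\end{lemma}
\begin{proof}
By linearity, assume that $\xi$ is the plan of a pure profile $x$. Let $i$ be the deviator. For $w\in\mc V_i$, let $\pi(w)$ be the probability of passing through $w$ when $i$ plays toward $w$ and the others follow $x$. Then $\rho_\xi(w)=x[w]\pi(w)$, $\pi(v)\ge\pi(\tau)$, and $x[v]\ge x[\tau]$. Moreover,
\[
\pi(\tau)=\pi(\bar\tau)=\sum_{z\succeq\bar\tau}p(z)y[z]x_{-i}[z].
\]
Hence $Y:=\sum_{z\succeq\bar\tau}p(z)u_i(z)y[z]x_{-i}[z]$ lies in $[0,\pi(\tau)]$. The first claim follows from $D_\xi(\tau,\tau,y)\le x[\tau]Y$. The difference in the second claim equals $(x[v]-x[\tau])Y$. It is nonnegative and at most $x[v]\pi(v)-x[\tau]\pi(\tau)$.
\end{proof}

Both upper bounds depend only on the outcome, and do so linearly. This motivates the next definition.

\begin{definition}
An \emph{anchoring} consists of a set $K$ of points, called anchors, and a partial map $\alpha$ from triggers to $K$ with $\alpha(\tau)\preceq\tau$. Under an outcome $\rho$, the \emph{error} of $\tau$ is $\rho(\alpha(\tau))-\rho(\tau)$ if $\alpha(\tau)$ is defined, and $\rho(\tau)$ otherwise. For a public state $P$, let $K(P)$ be the set of non-root anchors $v$ such that $\bar v\preceq I$ for some $I\in\mc L(P)$ of the same player. The \emph{load} of $K$ is $\max_P|K(P)|$.
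\end{definition}

\subsection{Optimizing over Anchored Plans}

Let $\Xi_K$ be the projection of $\Xi$ onto the coordinates $\xi[z]$ and $\xi[v,z]$ with $v\in K$. The following dynamic program adapts the public-state constructions of~\cite{ZFS23,ZFCS22} so that only anchors are remembered.

\begin{lemma}\label{le:dp}
If $K$ has load at most $\lambda$, then a pure profile maximizing a given linear function on $\Xi_K$ can be found in time $O^*((b+1+\lambda/k)^k)$.
\end{lemma}
\begin{proof}
Put $T(P)=K(P)\cup\{Ia:I\in\mc L(P),\,a\in A_I\}$. The \emph{configuration} of a pure profile $x$ at $P$ is $(x[v])_{v\in T(P)}$.

\emph{Counting configurations.} Assign each $v\in K(P)$ to one $I\in\mc L(P)$ with $\bar v\preceq I$. Let $K_I$ be the set assigned to $I$, and let $T_I=K_I\cup\{Ia:a\in A_I\}$. Each point of $T_I$ lies on the path to $I$ in its owner's tree, or is a child of an infoset on that path. Since $x$ selects one action per infoset, the points $v\in T_I$ with $x[v]=1$ form a chain. This chain is empty or consists of all ancestors in $T_I$ of its deepest element. There are thus at most $|T_I|+1$ possibilities on $T_I$. By the AM--GM inequality, after padding to $k$ factors, the number of configurations is at most
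\[
\prod_{I\in\mc L(P)}(b+1+|K_I|)\le(b+1+\lambda/k)^k.
\]

\emph{Transitions.} Form the \emph{entry configuration} at $P$ by replacing the coordinates $(x[Ia])_a$ with their sum $x[I]$, for every infoset $I\subseteq P$. We claim that it is determined by the configuration at the parent $P^-$.

Let $I$ be a last infoset at $h\in P$. If $h\notin I$, then $I\in\mc L(P^-)$, so $T_I\subseteq T(P^-)$. Suppose $h\in I$. If $I$ follows the empty sequence, then $x[I]=1$ and $T_I$ contains only $I$ or its children. Otherwise the parent of $I$ is some $Ja$ with $J\in\mc L(P^-)$, and $x[I]=x[Ja]$. Any $v\in T_I$ other than $I$ and its children is then an anchor with $\bar v\preceq J$, so it lies in $T(P^-)$. This proves the claim.

The configurations extending an entry configuration correspond bijectively to the choices of an action at each infoset $I\subseteq P$ with $x[I]=1$. All configurations can therefore be listed from the root downward.

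\emph{Recurrence.} The coordinates of $\Xi_K$ involving a leaf $z$ are functions of the configuration at $\{z\}$. Let $F_{\{z\}}(s)$ be their contribution to the linear function in configuration $s$. For other public states, put
\[
F_P(s)=\sum_{P'\text{ child of }P}\ \max_{s'}F_{P'}(s'),
\]
where $s'$ ranges over extensions of the entry configuration that $s$ induces at $P'$. Distinct public states contain distinct infosets, so choices in different subtrees do not constrain one another. By induction, $F_P(s)$ is the best contribution of the leaves below $P$ given $s$. We tabulate each maximum once per entry configuration, which takes polynomial time per configuration. Maximizing at the root and backtracking gives the profile.
\end{proof}

\subsection{Finding the Anchors by Round-or-Cut}

An \emph{anchoring rule} is a polynomial-time algorithm that maps each distribution on $\mc Z$ to an anchoring. We would like to apply a rule to the optimal outcome, which we do not know. We instead use the round-or-cut method of Carr et al.~\cite{CFLP00}, and apply the rule to every point that the ellipsoid method queries.

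\begin{proposition}\label{pr:round}
Suppose that an anchoring rule always has load at most $\lambda$. In time $O^*((b+1+\lambda/k)^k)$ one can compute a correlated profile $\mu$, of polynomial support and value at least $\OPT$, with the following property. The gain of each trigger is at most its error in the anchoring that the rule assigns to the outcome of $\mu$.
\end{proposition}
\begin{proof}
For rational $\gamma$, let $E_\gamma\subseteq\Xi$ be the polytope of plans of exact equilibria with value at least $\gamma$. Since $\Xi$ is a $0/1$ polytope, $E_\gamma$ is defined by inequalities of polynomial encoding length. Given a rational vector $\xi$, not necessarily in $\Xi$, proceed as follows.
\begin{enumerate}
\item Check that $\rho_\xi$ is a distribution with value at least $\gamma$. If so, apply the rule to it, obtaining $(K,\alpha)$.
\item For every $\tau$ in the domain of $\alpha$ and every continuation $y$, check that
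\begin{equation}\label{eq:cut}
D_\xi(\alpha(\tau),\tau,y)\le\rho_\xi(\alpha(\tau))-\rho_\xi(\tau).
\end{equation}
The maximizing $y$ is found by backward induction on the player's tree.
\item Check that the projection of $\xi$ lies in $\Xi_K$, using Lemma~\ref{le:dp} and Theorem~\ref{th:gls}.
\end{enumerate}
A failed check gives a linear inequality that $\xi$ violates and that holds on all of $E_\gamma$. For \eqref{eq:cut}, we hold the point $\alpha(\tau)$ fixed and apply Lemma~\ref{le:ancestor}.

If every check passes, we say that the call \emph{succeeds}. In that case, decompose the projection of $\xi$ into vertices of $\Xi_K$. For each such $0/1$ vertex $s$, maximize the linear function with coefficients $2s-\mathbf 1$ to obtain a pure profile realizing it. The resulting mixture $\mu$ has a plan $\xi'$ that agrees with $\xi$ on the coordinates of $\Xi_K$. In particular it has the same outcome, and so its value is at least $\gamma$. If $\alpha(\tau)$ is defined, Lemma~\ref{le:ancestor} and \eqref{eq:cut} give
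\[
D_{\xi'}(\tau,\tau,y)\le D_{\xi'}(\alpha(\tau),\tau,y)=D_\xi(\alpha(\tau),\tau,y)\le\rho_\xi(\alpha(\tau))-\rho_\xi(\tau).
\]
Otherwise the same lemma gives $\gain(\tau)\le\rho_\xi(\tau)$. Thus $\mu$ has the stated property.

Run the algorithm of Theorem~\ref{th:gls} for finding a point of $E_\gamma$, using this procedure as the oracle, and halt at the first success. If there is none, every answer was a correct separation. The algorithm then either correctly reports that $E_\gamma$ is empty, or returns a point of $E_\gamma$, on which one more call must succeed. So polynomially many calls yield either a suitable $\mu$ of value at least $\gamma$, or a proof that $\OPT<\gamma$.

Finally, $\OPT$ is a fraction with denominator at most a known $\Delta=2^{\operatorname{poly}(N)}$. Starting from $[0,2]$, bisect while maintaining a success at the left endpoint $\gamma^-$ and a proof of $\OPT<\gamma^+$ at the right endpoint. Stop when $\gamma^+-\gamma^-<\Delta^{-2}$. The interval then contains at most one fraction with denominator at most $\Delta$. If there is one, find it by continued fractions and try it too. Either $\OPT\le\gamma^-$, or $\OPT$ is this fraction and the last attempt succeeds. The best profile found therefore has value at least $\OPT$.
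\end{proof}

\section{Depth-Free Bounds}\label{se:bounds}

It remains to give anchoring rules with small load and small error. Throughout, $0<\eps<1$.

\subsection{Approximate EFCE and EFCCE}

\begin{theorem}\label{th:main}
For both EFCE and EFCCE, an $\eps$-equilibrium of value at least $\OPT$ can be computed in time
\[
O^*\!\left(\Big(b+1+\frac{2\min\{n,k\}}{k\eps}\Big)^{k}\right).
\]
This is at most $O^*((b+1+2/\eps)^k)$ and at most $O^*((b+1)^ke^{n/\eps})$. In particular, it is $O^*((b+1)^k)$ whenever $\eps\ge n/\ln N$.
\end{theorem}
\begin{proof}
Given $\rho$, call a point \emph{heavy} if its mass exceeds $\eps$. Ancestors of heavy points are heavy. Process the heavy points of each player from the root downward. The root is an anchor. Any other heavy point $v$ becomes an anchor if $\rho(v')-\rho(v)>\eps$, where $v'$ is the nearest anchor above it. For a heavy trigger $\tau$, let $\alpha(\tau)$ be the deepest anchor $v\preceq\tau$. Leave $\alpha$ undefined on the other triggers. Every error is at most $\eps$.

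We claim that each player has fewer than $2/\eps$ anchors in the entire game. Her anchors form a tree under $\preceq$. For an anchor $v$, consider the event that play passes through $v$ but through no anchor strictly below $v$. These events are disjoint. If $v$ has no child in the anchor tree, its event has probability $\rho(v)>\eps$. If it has exactly one child $w$, the probability is $\rho(v)-\rho(w)>\eps$. So fewer than $1/\eps$ anchors have at most one child. The anchors with two or more children are fewer than the leaves, and the claim follows.

At most $\min\{n,k\}$ players own an infoset in $\mc L(P)$. The load is therefore at most $2\min\{n,k\}/\eps$, and Proposition~\ref{pr:round} applies. The exponential form of the bound follows from $1+t\le e^t$.
\end{proof}

\subsection{Strong Approximate EFCCE}

When gains are summed over triggers, the error of each trigger must be small relative to its mass. This is affordable for EFCCE.

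\begin{theorem}\label{th:strong}
A strong $\eps$-EFCCE of value at least $\OPT$ can be computed in time
\[
O^*\big((b+2+4\eps^{-1}\ln(2N/\eps))^k\big)\le O^*\big((4bk/\eps)^{k+1}\big).
\]
\end{theorem}
\begin{proof}
Put $\delta=\eps/(2N)$ and $t=\ln(1/\delta)$. Process each player's infosets of mass greater than $\delta$ from the top down. Make $I$ an anchor if there is no anchor above it, or if the nearest one has mass greater than $(1+\eps/2)\rho(I)$. For each processed $I$, let $\alpha(I)$ be the deepest anchor $J\preceq I$. The error of every infoset $I$ is at most $\delta+\eps\rho(I)/2$. Incomparable infosets of one player have total mass at most $1$, so their errors sum to at most $N\delta+\eps/2=\eps$.

Along a path in a player's tree, the masses of successive anchors fall by a factor greater than $1+\eps/2$. The path thus contains at most $1+t/\ln(1+\eps/2)\le1+4t/\eps$ anchors. All anchors are infosets, so $K(P)$ is covered by the paths to the at most $k$ members of $\mc L(P)$. Proposition~\ref{pr:round} gives the first bound. The second follows from
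\[
(b+2+4t/\eps)^k\le(4bk/\eps)^k(1+t/k)^k\le(4bk/\eps)^k\cdot 2N/\eps.\qedhere
\]
\end{proof}

\subsection{Discussion: Relationship to the Correlation DAG}

If every trigger is its own anchor, all errors vanish and Lemma~\ref{le:dp} is essentially the correlation DAG. Our algorithms never optimize over that full polytope, which is how they avoid the lower bound of~\cite{ZFCS22}. Each oracle call uses a small projection, and the projection changes between calls.

The proof of Theorem~\ref{th:strong} does not extend to EFCE. A path can have $\Theta(d)$ sequences branching off it, each of mass $\Theta(1/d)$, and a small relative error requires all of them to be anchors. The next section turns this structure into a lower bound.

\section{Fixed-Parameter Hardness of Optimal Equilibria}\label{se:hard}

Deciding whether a graph on $q$ vertices has a clique of size $m$ is W[1]-complete with parameter $m$~\cite{DF95}. Below, $f$ and $f'$ denote computable functions, $\exp_0(t)=t$, and $\exp_{h+1}(t)=2^{\exp_h(t)}$.

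\begin{theorem}\label{th:exact}
The following hold for both EFCE and EFCCE in timeable games with $n=b=2$.
\begin{enumerate}
\item[(a)] Deciding whether $\OPT\ge\gamma$ is W[1]-hard with parameter $k$.
\item[(b)] If an $\eps$-equilibrium of value at least $\OPT-\eps$ can be found in time $f(k)(N/\eps)^{O(1)}$, then FPT $=$ W[1]. If it can be found in time $f(k)(N/\eps)^{o(k)}$, then \textsc{Clique} can be solved in time $f'(m)q^{o(m)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:xc}
For every $m\ge2$ and every power of two $q\ge2$, there is a timeable game of size $\operatorname{poly}(m,q)$ with $n=b=2$, $k\le2m$, and $d\le5q$ that has the following property. Every linear system that projects onto its set of EFCE outcomes, or onto its set of EFCCE outcomes, has at least $q^{m/2}$ inequalities.
\end{theorem}

\begin{theorem}\label{th:tower}
Unless FPT $=$ W[1], there are no constant $h$ and function $f$ such that a strong $\eps$-EFCE of value at least $\OPT-\eps$ can be found in time $\exp_h(f(k)/\eps)\operatorname{poly}(N)$. This holds even for timeable games with $n=b=2$.
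\end{theorem}

One construction proves all three. As in~\cite{ZFCS22}, the mediator stores vertices as stopping times. The reduction there reads them through an objective that depends on the trigger, which is not available to us. We instead ask the mediator to repeat the vertices later, in a part of the tree that has no record of the stopping times. Incentives will force truthful answers, because a player can ignore the advice to stop and walk on to the place where the answers are given.

The construction has a fixed integer parameter $r\ge0$. The first two theorems use only $r=0$, where the words below are just vertices and no guessing occurs. For $r>0$ we compress a vertex by iterated polynomial fingerprints, a device from interactive message authentication~\cite{GN93,NSS06}.

\subsection{The Game}

Let $G$ be a loopless graph on the vertex set $\{0,1\}^{L_0}$, padded with isolated vertices if necessary. Let $q=2^{L_0}\ge2$ and $m\ge2$.

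\paragraph{Words}
For $1\le\ell\le r$, put $L_\ell=8\lceil\log_2(2L_{\ell-1})\rceil$. Identify the field $\mathbb K_\ell$ of order $2^{L_\ell/2}$ with the bit strings of length $L_\ell/2$. A \emph{word} is a tuple $w=(a_0,\dots,a_r)$, where $a_0$ is a vertex and $a_\ell\in\mathbb K_\ell$. Order the words lexicographically. An \emph{$\ell$-block} is the interval of words with a given prefix $(a_0,\dots,a_\ell)$, so $r$-blocks are singletons.

For a bit string $s$, let $C_s$ be the polynomial with coefficient list $s$. Define the fingerprints
\[
\psi_0(w)=a_0,\qquad\psi_\ell(w)=\big(a_\ell,\,C_{\psi_{\ell-1}(w)}(a_\ell)\big)\in\{0,1\}^{L_\ell}.
\]
Note that $\psi_\ell$ is constant on each $\ell$-block. Put $Q=2^{L_r}$ and $\kappa(w)=\psi_r(w)/Q\in[0,1)$, reading $\psi_r(w)$ as a binary integer. For an $\ell$-block $B$, let $c(B)=0$ if $\ell<r$, and let $c(\{w\})=-\kappa(w)$ if $\ell=r$. Finally, put
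\[
\eta=2^{-r-4}(mQ)^{-2},\qquad M=(m+1)/\eta.
\]

\paragraph{Roles}
After one chance move there is a \emph{clock phase}, with one round for each word in order. It is followed by a \emph{recall phase}, with one round for each bit of a pair of words. Every round has a layer for Player~1 and then a layer for Player~2. When the player has no move, the layer is filled by a chance node with one action. The players act in the following roles.
\begin{itemize}
\item Player~1 may be \emph{auditor} $(j,\ell)$, where $j\in[m]$ and $0\le\ell\le r$. Until she stops, she chooses to stop or continue in the first round of each $\ell$-block. She sees only her role and the block.
\item Player~2 may be \emph{keeper} $j\in[m]$. Until he stops, he chooses to stop or continue in each clock round. He sees only his role and the round.
\item Player~2 may be the \emph{announcer}, who moves only in the recall phase. He is told a pair $e=\{j,j'\}\subseteq[m]$ with $j<j'$, and spells out two words $\hat w_{j,e}$ and $\hat w_{j',e}$, one bit per round. He sees only $e$ and his earlier bits.
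\end{itemize}

\paragraph{Tests}
Chance secretly and uniformly picks one of the following $\Theta=2m(r+1)+\binom m2$ tests. Player~2 always has utility $0$. We specify a raw utility $u$ for Player~1 and a raw objective $\phi$, each equal to $0$ unless stated otherwise.
\begin{itemize}
\item \textsc{Sync}$(j,\ell)$. Auditor $(j,\ell)$ and keeper $j$ play the clock phase. The game ends when the keeper stops, when the block in which the auditor stopped is over, or when the clock runs out. The test \emph{passes} if the keeper stops at a word $w$ in the block in which the auditor stopped. If it passes and $\ell=r$, then $\phi=\kappa(w)^2$. If it fails, then $u=-1$ and $\phi=-M$.
\item \textsc{Edge}$(e)$. Nobody moves in the clock phase, and the announcer is then asked about $e$. We set $\phi=-\frac1{m-1}\sum_{j\in e}\kappa(\hat w_{j,e})^2$, and subtract a further $1$ if the two announced vertices are not adjacent.
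\item \textsc{Audit}$(j,\ell)$. The initial chance move also picks a uniformly random pair $e\ni j$. If $\ell<r$, it further picks a uniformly random bit position in component $a_{\ell+1}$ of $\hat w_{j,e}$. Auditor $(j,\ell)$ plays the clock phase alone. If she stops at block $B$, the game ends with $u=c(B)$. If she never stops, the announcer is asked about $e$, and there are two cases.
\begin{itemize}
\item If $\ell=r$, then $u=1-\kappa(\hat w_{j,e})$.
\item If $\ell<r$, then in the round of the selected bit she is shown $e$ and all earlier bits, and privately guesses the bit. The game ends once the bit is announced, with $u=2$ for a correct guess and $u=0$ otherwise.
\end{itemize}
\end{itemize}
The actual payoffs are $u_1=(u+1)/3$ and $g=(\phi+M)/(M+1)$, which lie in $[0,1]$. Call this game $\Gamma_r$, and set
\[
\gamma=\frac M{M+1},\qquad\eps_r=\frac\eta{(M+1)\Theta}.
\]
We write $\log^{(0)}q=q$ and $\log^{(\ell+1)}q=\max\{2,\log_2\log^{(\ell)}q\}$.

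\begin{lemma}\label{le:size}
For fixed $r$, the game $\Gamma_r$ can be built in time $\operatorname{poly}(m,q)$. It is timeable, has perfect recall, and satisfies $b=2$, $k\le(r+2)m$, and $1/\eps_r\le(m\log^{(r)}q)^{O(1)}$.
\end{lemma}
\begin{proof}
By induction, $L_\ell=O(\log^{(\ell+1)}q)$. Also $2^{L_\ell}\le(4L_{\ell-1})^8$ for $\ell\ge1$. So there are $\operatorname{poly}(q)$ words and $Q\le(\log^{(r)}q)^{O(1)}$. This gives the bounds on the size and on $\eps_r$. Each infoset determines its layer and its owner's earlier moves, which gives timeability and perfect recall.

Consider the nonterminal nodes of a clock layer. Each auditor has only one last infoset there, namely that of the current block, because a stop in an earlier block would have ended the game. Each keeper also has at most one. This makes at most $m(r+1)+m$ in total.

Every infoset of the recall phase determines $e$ and the bits announced so far. These data are therefore constant on each public state of that phase. Such a state has at most one last infoset of the announcer, the final clock infosets of the $2(r+1)$ auditors with $j\in e$, and at most one guessing infoset. The total is at most $2r+4\le(r+2)m$. A leaf has at most two last infosets.
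\end{proof}

\subsection{Analyzing the Equilibria}

A pure profile $x$ determines the word $w_j$ at which keeper $j$ stops, if there is one, and all the words $\hat w_{j,e}$. Let $\Phi(x)$ be the sum of $\phi$ over all tests. Let $U_{j,\ell}(x)$ be the sum of the expected raw utilities in \textsc{Sync}$(j,\ell)$ and \textsc{Audit}$(j,\ell)$. From the rules,
\begin{equation}\label{eq:U}
U_{j,\ell}(x)=
\begin{cases}
c(B)&\text{if the auditor stops at a block $B\ni w_j$,}\\
c(B)-1&\text{if she stops at any other block $B$,}\\
-\E_{e\ni j}\,\kappa(\hat w_{j,e})&\text{if she never stops and $\ell=r$,}\\
\Pr[\text{correct}]-\Pr[\text{incorrect}]&\text{if she never stops and $\ell<r$.}
\end{cases}
\end{equation}
The value of $x$ is $\gamma+\Phi(x)/((M+1)\Theta)$. Player~1's expected utility is $\frac13+\frac1{3\Theta}\sum_{j,\ell}U_{j,\ell}(x)$.

\begin{lemma}\label{le:complete}
If $G$ has an $m$-clique, then $\Gamma_r$ has an exact EFCE of value $\gamma$.
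\end{lemma}
\begin{proof}
Let $v_1,\dots,v_m$ be the clique. Extend each $v_j$ to a word $w_j$ using independent uniform field elements. Keeper $j$ stops at $w_j$, auditor $(j,\ell)$ stops at the $\ell$-block $B$ containing $w_j$, and the announcer reports $\hat w_{j,e}=w_j$. Guesses are fixed arbitrarily. Every \textsc{Sync} test passes, every announced pair is adjacent, and the squared terms cancel. So $\Phi=0$.

Player~2 is indifferent. A deviation of Player~1 affects a single role $(j,\ell)$, and her resulting strategy in that role is a function of $B$. Condition on $B$ and use \eqref{eq:U}. Obeying gives $c(B)\ge-1$, while stopping elsewhere gives at most $-1$. If $\ell=r$, never stopping gives $-\kappa(w_j)=c(B)$. If $\ell<r$, it gives $0=c(B)$ in expectation, because the selected bit is uniform and independent of $B$, of $e$, and of all earlier bits.
\end{proof}

\begin{lemma}\label{le:sound}
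Let $\mu$ have value at least $\gamma-\eps_r$. Suppose that $\mu$ is a strong $\eps_r$-EFCE, or that $r=0$ and $\mu$ is a $2\eps_0$-EFCCE. Then $G$ has an $m$-clique.
\end{lemma}
\begin{proof}
\emph{Step 1: the stopping times agree.} Let $\mc S$ be the event that $x\sim\mu$ passes every \textsc{Sync} test. We have $\E\Phi\ge-\eta$. Moreover, $\Phi\le m$ always, and $\Phi\le m-M\le0$ outside $\mc S$. Hence $\Pr[\neg\mc S]\le(m+\eta)/M\le\eta$.

Write $\E^*X=\E[X\mathbf 1_{\mc S}]$. In an expression indexed by $j$, we also average over a uniform pair $e\ni j$. Put $\kappa_j=\kappa(w_j)$, $\hat\kappa_j=\kappa(\hat w_{j,e})$, and
\[
\beta_{j,\ell}=\E^*\mathbf 1\{\psi_\ell(\hat w_{j,e})\ne\psi_\ell(w_j)\}.
\]
We will use deviations of the following kind: an auditor who is advised to stop at one of a given set of blocks never stops instead. These triggers are pairwise incomparable, and their gains add. In the EFCE case, the expected increase in $U_{j,\ell}$ is thus at most $3\Theta\eps_r\le\eta$. In the EFCCE case we use only deviations that a single infoset trigger implements, and the increase is at most $6\Theta\eps_0\le\eta$. By \eqref{eq:U}, such a deviation loses at most $1$ on any profile. Therefore
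\begin{equation}\label{eq:dev}
\E^*[\text{increase in }U_{j,\ell}]\le2\eta.
\end{equation}

\emph{Step 2: the last fingerprints agree.} For $1\le t<Q$, let auditor $(j,r)$ deviate at the words with $\kappa\ge t/Q$. When $r=0$, the clock visits the words in increasing order of $\kappa$, so the infoset of the word with $\kappa=t/Q$ triggers this deviation. By \eqref{eq:U} and \eqref{eq:dev},
\[
\E^*\big[\mathbf 1\{\kappa_j\ge t/Q\}(\kappa_j-\hat\kappa_j)\big]\le2\eta.
\]
Summing over $t$ and dividing by $Q$ gives $\E^*[\kappa_j(\kappa_j-\hat\kappa_j)]\le2\eta$. Let $Y$ be the number of pairs $e$ whose announced vertices are not adjacent. Then
\[
-\eta\le\E\Phi\le\E^*\Phi=\sum_j\E^*[\kappa_j^2-\hat\kappa_j^2]-\E^*Y.
\]
Now use the identity
\begin{equation}\label{eq:square}
\kappa_j^2-\hat\kappa_j^2=2\kappa_j(\kappa_j-\hat\kappa_j)-(\kappa_j-\hat\kappa_j)^2.
\end{equation}
Distinct values of $\kappa$ differ by at least $1/Q$, so we obtain
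\begin{equation}\label{eq:base}
\E^*Y+Q^{-2}\sum_j\beta_{j,r}\le(4m+1)\eta\le5m\eta.
\end{equation}

\emph{Step 3: agreement propagates to the vertices.} Let $\ell<r$, and let auditor $(j,\ell)$ deviate at every block $B$. When she must guess, she knows $s=\psi_\ell(B)$ from her trigger and $\hat s=\psi_\ell(\hat w_{j,e})$ from the announced bits. If $s=\hat s$, she tosses a coin. Coins are harmless, since they give a mixture of pure continuations.

If $s\ne\hat s$, let $R\subseteq\mathbb K_{\ell+1}$ be the set on which $C_s$ and $C_{\hat s}$ agree, so that $|R|<L_\ell$. Let $\hat a$ be component $\ell+1$ of $\hat w_{j,e}$. She uses the halving algorithm~\cite{Lit88}: she guesses the majority bit among the elements of $R$ consistent with the bits of $\hat a$ announced so far. If there are none, she tosses a coin.

A wrong majority at least halves the consistent set. The majority is therefore wrong at no more than $1+\log_2L_\ell$ positions, which is at most a quarter of the $L_{\ell+1}/2$ positions. Her score in \eqref{eq:U} is thus always at least $-1/4$, and it is at least $1/2$ if $\hat a\in R$. On $\mc S$, if $w_j$ and $\hat w_{j,e}$ differ in $\psi_\ell$ but agree in $\psi_{\ell+1}$, then $\hat a\in R$. If they agree in $\psi_\ell$, her score is $0$. Obeying gives $0$ on $\mc S$, so \eqref{eq:dev} yields
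\[
\tfrac12\beta_{j,\ell}-\tfrac34\beta_{j,\ell+1}\le2\eta.
\]
Equivalently, $\beta_{j,\ell}+8\eta\le\frac32(\beta_{j,\ell+1}+8\eta)$. Hence $\beta_{j,0}\le2^r(\beta_{j,r}+8\eta)$.

\emph{Step 4: extracting the clique.} Suppose that $G$ has no $m$-clique. On $\mc S$, some two of the vertices $\psi_0(w_j)$ are not adjacent. So either $Y\ge1$, or some announced vertex differs from the stored one. By a union bound, Step~3, and \eqref{eq:base},
\[
1\le\eta+\E^*Y+(m-1)\sum_j\beta_{j,0}\le\eta\big(1+5m+2^rm^2(5Q^2+8)\big)\le2^{r+3}m^2Q^2\eta=\tfrac12,
\]
where we used $m,Q\ge2$. This is a contradiction.
\end{proof}

\subsection{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Take $r=0$. By Lemma~\ref{le:size}, $k\le2m$ and $N/\eps_0=\operatorname{poly}(m,q)$. Every exact EFCE is an exact EFCCE, and every $\eps_0$-EFCE is a $2\eps_0$-EFCCE. For either concept, Lemmas~\ref{le:complete} and~\ref{le:sound} therefore show that $\OPT\ge\gamma$ exactly when $G$ has an $m$-clique. This proves (a). They also show that an $\eps_0$-equilibrium of value at least $\OPT-\eps_0$ has value at least $\gamma-\eps_0$ exactly when $G$ has an $m$-clique. This proves (b).
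\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:xc}]
Use the tree and utilities of $\Gamma_0$, which do not depend on the edges of $G$. The depth is $1+2q+4\log_2q\le5q$. Intersect the set of equilibrium outcomes with two linear equations. The first says that leaves at which a \textsc{Sync} test fails have total probability zero. The second is $\sum_j\E[\kappa_j^2-\hat\kappa_j^2]=0$, read from the leaves of the \textsc{Sync} and \textsc{Edge} tests.

Consider an exact equilibrium whose outcome lies in this section. The event $\mc S$ has probability one, so the deviations of Step~2 give $\E[\kappa_j(\kappa_j-\hat\kappa_j)]\le0$. By \eqref{eq:square}, $\hat w_{j,e}=w_j$ almost surely for all $j$ and $e$. Conversely, for any vertices $v_1,\dots,v_m$, the pure profile in the proof of Lemma~\ref{le:complete} is an equilibrium with outcome in the section. Indeed, adjacency played no part in checking its incentives.

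Let $s\in\{0,1\}^{mL_0}$ be the concatenation of $w_1,\dots,w_m$. Each entry of $\E[ss^\top]$ involves at most two words, so it is a linear function of the outcome of one \textsc{Edge} test. The section therefore maps linearly onto the correlation polytope $\operatorname{conv}\{ss^\top:s\in\{0,1\}^{mL_0}\}$. Kaibel and Weltge~\cite{KW15}, sharpening Fiorini et al.~\cite{F15}, proved that any linear system projecting onto this polytope has at least $1.5^{mL_0}$ inequalities. Taking a section adds no inequalities, and $1.5^{mL_0}\ge q^{m/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tower}]
Suppose such an algorithm exists, and assume without loss of generality that $f$ is nondecreasing. Run it on $\Gamma_r$ with $r=h+1$ and accuracy $\eps_r$. By Lemmas~\ref{le:complete} and~\ref{le:sound}, its output has value at least $\gamma-\eps_r$ exactly when $G$ has an $m$-clique. By Lemma~\ref{le:size}, there are a computable function $F$ and a constant $C$ with
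\[
f(k)/\eps_r\le F(m)(\log^{(h+1)}q)^C\le\max\big\{F(m)^2,\ (\log^{(h+1)}q)^{2C}\big\}.
\]
For all large $q$, the second term is at most $\log^{(h)}q$. Hence $\exp_h(f(k)/\eps_r)\le\exp_h(F(m)^2)+q+O(1)$, and \textsc{Clique} is fixed-parameter tractable.
\end{proof}

\begin{remark}
The slack in Theorem~\ref{th:main} cannot be moved from the incentives to the objective. Add a third player who moves first. She either ends the game and receives $\gamma$, or enters $\Gamma_0$ and receives $g$. Let the new objective be the probability of entry. If an exact equilibrium enters with positive probability, then conditioning on entry gives an exact equilibrium of $\Gamma_0$. Her option to leave forces its value to be at least $\gamma$. So the new optimum is $1$ if $G$ has an $m$-clique and $0$ otherwise, while $k$ has grown by at most one.
\end{remark}

\section{Conclusions and Future Research}

For a fixed number of players and a fixed accuracy, optimal EFCE and EFCCE admit the same $O^*((b+1)^k)$ bound as optimal NFCCE. Assuming FPT $\ne$ W[1], exact computation separates NFCCE from the other two notions, and strong approximation separates EFCCE from EFCE. We leave the following questions open.
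\begin{enumerate}
\item Theorem~\ref{th:tower} does not exclude a fixed-parameter scheme for strong $\eps$-EFCE with non-elementary dependence on $k$ and $1/\eps$. Does one exist?
\item Theorems~\ref{th:main} and~\ref{th:exact} conditionally determine the exponent of $1/\eps$ only up to a constant factor. What is the right constant?
\item Our algorithms use the ellipsoid method, and we have not implemented them. Can anchors be chosen adaptively within column generation or regret minimization?
\end{enumerate}

\end{document}
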